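\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem*{rk}{Remark}

\newcommand\R{{\mathbb R}}
\newcommand\C{{\mathbb C}}
\newcommand\Q{{\mathbb Q}}
\newcommand\g{{\mathfrak g}}
\newcommand\h{{\mathfrak h}}
\newcommand\w{{\mathfrak w}}
\newcommand\D{{\mathcal D}}
\newcommand\N{{\mathcal N}}
\newcommand\p{\partial}
\newcommand\ot{\otimes}
\newcommand\ip[2]{\langle #1,#2\rangle}

\begin{document}

\title{Hypertranscendence of Geodesic Integrals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that a non-constant local first integral of the unparametrized geodesics of a generic metric satisfies no algebraic differential equation in the velocities, even one whose coefficients are arbitrary functions of the point. The same holds for generic Einstein metrics and for generic metrics of special holonomy. This excludes non-trivial Killing tensors of all ranks, and all non-trivial integrals that are rational, algebraic, elementary or Liouvillian in the velocities.
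\end{abstract}

\maketitle

\section*{Introduction}

First integrals are the main tool for solving the geodesic equation. Near a given direction they always exist, by the flow-box theorem. The local problem is whether their dependence on the velocities can be written in closed form.

The classical case is that of polynomial integrals, or Killing tensors. Kruglikov and Matveev \cite{KM} proved that a generic metric has only the trivial ones, and hence only trivial integrals analytic at the zero section; for analytic surfaces see also Ten \cite{T}. Their method adapts to rational integrals, see \cite[\S4]{KM} and \cite[\S2]{K2}. On the other hand, many special metrics have rational \cite{Koz,AHT} or more complicated \cite{AS,GS} integrals.

This leaves two questions. Can a generic metric be integrated in some wider class of functions? And what happens if the metric is subject to field equations? The argument of \cite{KM} requires an integral to be determined on a tangent space by finitely many values. It also perturbs the metric in small disjoint balls, which destroys the Einstein condition. For Einstein metrics we are aware only of results on particular solutions and families, such as \cite{MPS}.

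In this paper we answer both questions. For a generic metric of each type listed below, any $r$ integrals with independent differentials along the fibers satisfy no algebraic PDE in the velocities (Theorem \ref{main}). Here $n$ is the dimension, and the signature is arbitrary in types I and II.
\medskip
\begin{center}
\begin{tabular}{c|l||c|c}
type & metrics & all geodesics & null geodesics\\
\hline\hline
I & arbitrary, $n\ge2$ & $r\le n-1$ & $r\le n-2$\\
\hline
II & Einstein, $n\ge4$ & $r\le n-2$ & $r\le n-3$\\
\hline
III & special holonomy & $r\le n-2$ & ---
\end{tabular}
\end{center}
\medskip

We do not compute compatibility conditions. Instead we count independent jets, which shows that a generic metric can be varied by any plane wave of high order. The symbol of such a variation acts on the fiber jets of an integral by a rational vector field, and every algebraic relation among these jets must be preserved by it. The vector fields so obtained generate a Lie algebra too large to preserve any relation.

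\section{Generic metrics and their variations}\label{S1}

Let $V=\R^n$ with the form $\ip\cdot\cdot=\operatorname{diag}(\pm1)$. On a coordinate domain $U$ we write $g=\ip\theta\theta$ for a smooth coframe $\theta:TU\to V$. Its Levi-Civita form $\omega$ is given by $d\theta=-\omega\wedge\theta$. The three types are the following equations on $\theta$.
\begin{itemize}
\item[I.] No condition.
\item[II.] $\operatorname{Ric}=\Lambda g$ for a fixed $\Lambda\in\R$, with $n\ge4$.
\item[III.] $g$ is Riemannian and $\omega$ takes values in the Lie algebra $\h$ of one of the groups $U(d)$, $SU(d)$, $Sp(d)$, $Sp(d)Sp(1)$ ($d\ge2$), $G_2$, $Spin(7)$, in its standard form.
\end{itemize}
Put $\Lambda=0$ in types I and III. The equations are polynomial over $\Q(\Lambda)$ in the derivatives of $\theta$ and the entries of $\theta^{-1}$.

Fix $a\in U$ and center the coordinates $x$ at $a$. The symbol $\g_k$ is the space of $V_\C$-valued 1-forms $\dot\theta$, with coefficients homogeneous of degree $k$ in $x$, that solve the principal part of the linearized equations frozen at $a$. Its dimension does not depend on $a$. Let $\tau_k(a)$ be the transcendence degree over $\Q(\Lambda)$ of the Taylor coefficients of $\theta$ at $a$ of order $\le k$.

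We obtain variations from field derivations, as is customary in differential algebra \cite{Kol,J}. Recall that for a subfield $\Bbbk\subset\C$ and numbers $t_1,\dots,t_N$, the vectors $(\delta t_1,\dots,\delta t_N)$, where $\delta$ runs over the derivations of $\C$ vanishing on $\Bbbk$, form a space of dimension $\operatorname{trdeg}_\Bbbk\Bbbk(t_1,\dots,t_N)$. A derivation acts on Taylor series coefficientwise and commutes with $\p/\p x^i$. So if $\delta\Lambda=0$, then $\delta\theta$ is a formal solution of the linearized equations. If $\delta\theta$ has no terms of degree $<k$, then its term of degree $k$ lies in $\g_k$. Hence $\tau_k-\tau_{k-1}\le\dim\g_k$, and the defect
$$
\sum_{j\le k}\dim\g_j-\tau_k(a)
$$
is non-decreasing in $k$.

We call the point $a$ \emph{generic} for $\theta$ if the defect is bounded. Thus, up to finitely many relations, the Taylor coefficients are as independent as the equations allow. A metric is \emph{generic} of a given type if it is locally induced by coframes of this type whose generic points are dense. The following statement justifies the name.

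\begin{prop}\label{ab}
{\rm(a)} On any manifold, the generic metrics of type {\rm I} contain a residual subset of the space of smooth metrics of a given signature.

{\rm(b)} In each type, every finite jet of a solution $\theta$ is the jet of an analytic solution whose generic points are dense.
\end{prop}

\begin{proof}
(a) Take a countable atlas and mark a countable dense set of points in each chart. That the Taylor coefficients of $g$ at each marked point be algebraically independent over $\Q$ is a countable family of open dense conditions. For such $g$ the Gram--Schmidt process gives local coframes $\theta_0$ that are algebraic in $g_{ij}$. Put $\theta=(1+b)(1-b)^{-1}\theta_0$, where $b$ is a small $\mathfrak{so}(V)$-valued function. By Baire's theorem we can choose $b$ so that its Taylor coefficients at each marked point are algebraically independent over those of $g$. The jets of $g$ and $b$ are algebraic over those of $\theta$, so the defect at the marked points is zero.

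(b) The equations are formally integrable. In particular, for large $k$ the $k$-jets of solutions over a given $(k-1)$-jet of a solution form an affine space over the real part of $\g_k$. For type II see \cite{Ga,K1}. For type III this follows from \cite[\S1.6]{Br}: the tableau of first covariant derivatives of the curvature is involutive and the torsion of the structure equations vanishes. So the top covariant derivative of the curvature at $a$ can be changed by any element of the prolonged tableau. The elements of $\g_k$ with zero linearized curvature are realized by changes of coordinates and of the adapted frame.

We now use the Cartan--K\"ahler theorem in the following form \cite[\S9.4]{S}. In suitable coordinates, for every large $k$, there are $\dim\g_k$ parametric Taylor coefficients of order $k$. Above a prescribed finite jet, any values of them that form convergent series are attained by an analytic solution. Choose these values algebraically independent over $\Q(\Lambda)$. Then $a$ is generic.

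A polynomial over $\Q(\Lambda)$ in the derivatives of $\theta$ that is non-zero at $a$ vanishes on a nowhere dense subset of a ball around $a$, by analyticity. Hence $\tau_k(x)\ge\tau_k(a)$ for all $k$ on a residual set of points $x$, and these points are generic.
\end{proof}

Thus in every type an analytic solution is generic as soon as its Cauchy data avoid countably many algebraic hypersurfaces.

\begin{lem}\label{der}
Let $a$ be generic and let $C\subset\C$ be finite. For all large $k$ and every $\dot\theta\in\g_k$ there is a derivation $\delta$ vanishing on $C\cup\{\Lambda\}$ such that $\delta\theta=\dot\theta+O(|x|^{k+1})$.
\end{lem}

\begin{proof}
Let $\tau'_k$ be defined as $\tau_k$, but over $\Q(\Lambda,C)$. Since $\tau'_k\ge\tau_k-|C|$, the corresponding defect is bounded. It is also non-decreasing, so $\tau'_k-\tau'_{k-1}=\dim\g_k$ for large $k$. This number is the dimension of the subspace of $\g_k$ formed by the leading terms in question.
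\end{proof}

We need only very special elements of $\g_k$. For linearly independent $\xi,\eta\in V_\C$ define $\beta\in\mathfrak{so}(V_\C)$ by
$$
\beta z=\ip\xi z\eta-\ip\eta z\xi .
$$
In type I we call every such pair $(\xi,\eta)$ \emph{admissible}. In type II we require that $\xi,\eta$ span a totally isotropic plane, and in type III also that $\beta\in\h_\C$. Admissibility depends only on the plane. Write $\xi(x)=\ip\xi{\theta_a(x)}$ for the linear function given by $\xi$.

\begin{lem}\label{wave}
For an admissible pair, $\dot\theta=\xi(x)^k\ip\eta{\theta_a}\eta$ belongs to $\g_k$. The corresponding variation of the connection is
\begin{equation}\label{om}
\dot\omega=k\,\xi(x)^{k-1}\ip\eta{\theta_a}\,\beta .
\end{equation}
\end{lem}

\begin{proof}
Both $d\dot\theta$ and $-\dot\omega\wedge\theta_a$ equal $k\,\xi(x)^{k-1}\ip\xi{\theta_a}\wedge\ip\eta{\theta_a}\,\eta$. This proves \eqref{om} and settles type III. The curvature $d\dot\omega$ is a multiple of $\beta\ot\beta$. Its Ricci contraction is a multiple of $\beta^2$, which vanishes for an isotropic plane.
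\end{proof}

\section{Jets of integrals along a geodesic field}\label{S2}

Let $\Sigma$ be the projective space $P(V)$ or, in indefinite signature and $n\ge3$, the quadric of null directions. Put $m=\dim\Sigma$. The coframe identifies the bundle of all directions, respectively null directions, with $U\times\Sigma$.

We cover $\Sigma$ by charts $p\mapsto[v(p)]$, $p\in\R^m$. In a suitable rational basis of $V$ we take $v=(1,p)$ in the first case and $v=(1,p,-\frac12\ip pp)$ in the second. A vector $z$, tangent at $v(p)$ to the cone over $\Sigma$, projects to the vector $\pi_p(z)=(z^j-z^0p_j)_{j=1}^m$ in the chart. The unparametrized geodesics are the trajectories of
$$
X=Y_p+f(x,p)\cdot\p_p,\qquad Y_p=\theta^{-1}v(p),\qquad f=-\pi_p\bigl(\omega(Y_p)\,v(p)\bigr).
$$

An \emph{integral} is a smooth function $F(x,p)$ on an open subset of $U\times\Sigma$ with $XF=0$. If $\p_pF\equiv0$, then $F$ is locally constant, because the vectors $Y_p$ span $T_xU$. From now on $F=(F^1,\dots,F^r)$ is a tuple of integrals such that $\p_pF$ has rank $r$ everywhere, where
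\begin{equation}\label{r}
1\le r\le m\ \text{ in type I},\qquad 1\le r\le m-1\ \text{ in types II and III}.
\end{equation}

A \emph{geodesic field} is a local section $p=q(x)$ tangent to $X$. One passes through every point: take a section over a transversal hypersurface of $U$ and move it by the flow. For such $q$ and $G(x,w)=F(x,q(x)+w)$ we have
\begin{equation}\label{sys}
\begin{gathered}
Y_q\,q=f(x,q),\\
Y_{q+w}G+\bigl(f(x,q+w)-f(x,q)-(Y_{q+w}-Y_q)\,q\bigr)\cdot\p_wG=0 .
\end{gathered}
\end{equation}
The coefficient of $\p_wG$ vanishes at $w=0$. Therefore \eqref{sys}, truncated at degree $N\ge1$ in $w$, is a closed first order system for
$$
u(x)=j^N_{q(x)}F(x,\cdot)\in J^N=J^N(\C^m,\C^r).
$$
Here we view $J^N$ as the space of pairs $(p,G)$, with $G$ a polynomial map of degree $\le N$ in $w$. Put $\mu=\dim J^N$.

The linearization of this system has the form $L\dot u=B\dot\theta$, where $L$ and $B$ are first order operators and $L$ is a $\mu\times\mu$ matrix. For a covector $\xi$ put $\ell(p)=\xi(Y_p)$, and let $\dot f$ be the symbol of the variation of $f$. The equation $\sigma(L)\dot u=\sigma(B)\dot\theta$ on principal symbols reads, modulo degree $N+1$ in $w$,
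\begin{equation}\label{sym}
\begin{gathered}
\ell(q)\,\dot q=\dot f(q),\\
\ell(q+w)\,\dot G+\bigl(\dot f(q+w)-\dot f(q)-(\ell(q+w)-\ell(q))\,\dot q\bigr)\cdot\p_wG=0 .
\end{gathered}
\end{equation}
Thus $\sigma(L)$ is triangular with determinant $\ell(q)^\mu$.

A vector field $W$ on $\C^m$, acting by change of the argument, prolongs to the vector field
\begin{equation}\label{prol}
\hat W(p,G)=\bigl(W(p),\ (W(p)-W(p+w))\cdot\p_wG\bigr)
\end{equation}
on $J^N$, and prolongation preserves brackets. If $\ell(q)\ne0$, then the solution of \eqref{sym} is the value at $u$ of the prolongation of $\dot f/\ell$. For the polarization $\ip\eta\theta\eta$, formula \eqref{om} gives $\dot f/\ell=-W_{\xi,\eta}$, where
$$
W_{\xi,\eta}=\frac{\ip\eta v}{\ip\xi v}\,\pi_p(\beta v),\qquad v=v(p).
$$
This rational vector field depends neither on $x$ nor on the metric.

To pass from variations to their symbols we must eliminate $\dot u$, since we have no control of its Cauchy data. Let $\D$ be the ring of differential operators with coefficients in $\C[[x]]$, filtered by the order. The next lemma is an instance of the invariance of characteristic varieties \cite{Bj}; we include the proof.

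\begin{lem}\label{el}
For every row $\rho\in\C[[x]]^\mu$ there are $s\ge1$, an operator $Q\in\D$ of order $s$ with symbol $\ell(q)^s$, and a row $Q'\in\D^\mu$ of order $\le s-1$, such that $Q\rho=Q'L$.
\end{lem}

\begin{proof}
Let $\N=\D^\mu/\D^\mu L$, and let $\N_j$ be the image of the rows of order $\le j$. The symbol of $Y=Y_q$ is $\ell(q)$, so Cramer's rule gives $Y^\mu\N_j\subset\N_{j+\mu-1}$.

The ring $\operatorname{gr}\D=\C[[x]][\xi]$ is Noetherian. Hence the graded module of the filtration $\D\rho\cap\N_j$ is finitely generated. Lifting its generators, we find $b\ge0$ such that $\D\rho\cap\N_j\subset\D_{j+b}\,\rho$ for all $j$.

Put $s=\mu(b+1)$. Then $Y^s\rho\in\N_{s-b-1}$, so $Y^s\rho=Q_0\rho$ in $\N$ for some $Q_0$ of order $\le s-1$. For $Q=Y^s-Q_0$ we get $Q\rho=Q'L$. If $Q'$ had order $\ge s$, its symbol would be annihilated by $\sigma(L)$, which is impossible.
\end{proof}

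\begin{lem}\label{tan}
Let $a$ be a generic point, and let $P$ be a polynomial on $J^N$ with $P(u(x))=0$ near $a$. Then $(\hat W_{\xi,\eta}P)(u(a))=0$ for every admissible pair with $\ip\xi{v(q(a))}\ne0$.
\end{lem}

\begin{proof}
Replace all functions by their Taylor series at $a$, and apply Lemma \ref{el} to $\rho=dP(u(x))$. By Lemmas \ref{der} and \ref{wave}, for some $k\ge s$ there is a derivation $\delta$ that kills $\Lambda$ and the coefficients of $P$ and satisfies
$$
\delta\theta=\xi(x)^kA+O(|x|^{k+1}),\qquad A=\ip\eta{\theta_a}\eta .
$$
System \eqref{sys} has rational coefficients, so $L\,\delta u=B\,\delta\theta$. Moreover $\rho\,\delta u=0$. Consequently
$$
Q'B\,\delta\theta=Q\rho\,\delta u=0 .
$$
The operator $Q'B$ has order $\le s$, and the term of degree $k-s$ in this identity gives $\sigma_{s-1}(Q')\,\sigma(B)A=0$ at $(a,\xi)$. Since $\sigma_{s-1}(Q')=\ell(q)^s\rho\,\sigma(L)^{-1}$, we obtain $\rho\,\sigma(L)^{-1}\sigma(B)A=0$ there. It remains to recall that $\sigma(L)^{-1}\sigma(B)A=-\hat W_{\xi,\eta}(u(a))$.
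\end{proof}

\section{The Lie algebra generated by plane waves}\label{S3}

Fix a real point $p_0$ and put $v_0=v(p_0)$. If $\Sigma=P(V)$, assume that $v_0$ is not null. Let $\w$ be the Lie algebra of germs at $p_0$ generated by the fields $W_{\xi,\eta}$, for admissible pairs with $\ip\xi{v_0}\ne0$.

The complexified tangent space $T$ to $\Sigma$ at $p_0$ is $v_0^\perp$, or $v_0^\perp/v_0$ for the quadric. In both cases it carries a non-degenerate form. Denote by $\w_j\subset S^jT^*\ot T$ the space of terms of degree $j$ of those fields from $\w$ that have no terms of lower degree. Then $\w_1\subset\mathfrak{gl}(T)$ is a Lie algebra, and each $\w_j$ is a $\w_1$-module. As in the theory of linear Lie algebras of infinite type \cite{GQS}, we exploit elements of rank one.

\begin{lem}\label{Lie}
In type {\rm I} we have $\w_j=S^jT^*\ot T$ for all $j\ge0$. In types {\rm II} and {\rm III} the space $\w_j$ contains $\lambda^j\ot\eta$ for all $\lambda\in T^*$ and $\eta\in T$ with $\lambda(\eta)=0$.
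\end{lem}

\begin{proof}
Call a non-zero vector of $T$ \emph{accessible} if it is represented by some $\eta\in v_0^\perp$ that enters an admissible pair $(\xi,\eta)$ with $\ip\xi{v_0}=1$. For such a pair put $\varphi=\ip\eta v/\ip\xi v$ and $Z=\pi_p(\beta v)$. Then $Z(p_0)=\eta$, $\varphi(p_0)=0$ and $d\varphi(p_0)=\ip\eta\cdot$. We have
$$
W_{\xi,\eta+\xi}-W_{\xi,\eta}=Z,\qquad W_{\xi+t\eta,\eta}=\frac{\varphi}{1+t\varphi}\,Z\quad(t\in\C).
$$
For $j\ge1$, a linear combination of the latter fields for $j$ distinct values of $t$ equals $(\varphi^j+O(\varphi^{j+1}))Z$, by Vandermonde. Therefore
\begin{equation}\label{acc}
\ip\eta\cdot^j\ot\eta\in\w_j\quad\text{for all $j\ge0$ and all accessible $\eta$}.
\end{equation}
For $j=1$ this is the symmetric endomorphism $\eta\ot\eta$.

\emph{Type} I. Every non-zero $\eta$ is accessible. So $\w_1$ contains all symmetric endomorphisms and their commutators, whence $\w_1=\mathfrak{gl}(T)$. By \eqref{acc} and $GL(T)$-invariance, $\w_j$ contains $\lambda^j\ot\eta$ whenever $\lambda(\eta)\ne0$. These elements span $S^jT^*\ot T$.

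\emph{Type} II. Every non-zero isotropic $\eta$ is accessible. Indeed, if $v_0$ is not null, then $m\ge3$, and we take $\xi$ proportional to $v_0+\zeta$, where $\zeta\in T$, $\zeta\perp\eta$ and $\ip\zeta\zeta=-\ip{v_0}{v_0}$. If $v_0$ is null, we take a null $\xi$ with $\ip\xi{v_0}=1$ and represent $T$ by $\{\xi,v_0\}^\perp$. As $m\ge2$, the resulting $\eta\ot\eta$ span the traceless symmetric endomorphisms, and these generate $\mathfrak{sl}(T)$.

\emph{Type} III. The algebra $\h$ contains one of $\mathfrak{su}(d)$, $\mathfrak{sp}(d)$, $\g_2$, $\mathfrak{spin}(7)$; let $\mathfrak s$ be its complexification. It is simple, and $\mathfrak s\,v_0=T$ by transitivity on the sphere. It also contains the complexification of the standard $\mathfrak{su}(2)$, which acts on a summand $\R^4\subset V$ and trivially on the complement. A non-zero nilpotent element of this subalgebra has rank 2 and isotropic image, so it equals $\beta$ for an admissible pair.

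The adjoint orbit of this element is irreducible and spans $\mathfrak s$. Hence the non-zero vectors $\beta v_0$, with $\beta$ in the orbit, form an irreducible set $E$ that spans $T$. They are isotropic and accessible. We have
$$
[\eta\ot\eta,\zeta\ot\zeta]=\ip\eta\zeta\,(\eta\ot\zeta-\zeta\ot\eta),
$$
and $\ip\eta\zeta\ne0$ on a Zariski dense subset of $E\times E$. Thus $\w_1\supset\mathfrak{so}(T)$. Since $m\ge3$, the traceless symmetric endomorphisms form an irreducible $\mathfrak{so}(T)$-module, and so $\w_1\supset\mathfrak{sl}(T)$.

In types II and III the claim now follows from \eqref{acc}, because $SL(T)$ is transitive, up to scalars, on the pairs of non-zero $\lambda,\eta$ with $\lambda(\eta)=0$.
\end{proof}

For $c\in\C^r$ let $J_c\subset J^N$ be the affine subspace $G(0)=c$. By \eqref{prol} all prolonged fields are tangent to it.

\begin{prop}\label{rel}
Let the generic points of $\theta$ be dense, and let $q$ be a geodesic field on an open set $U'$, non-null if $\Sigma=P(V)$. If a polynomial $P$ on $J^N$ vanishes on $u(U')$, then it vanishes on $J_c$ for every value $c=F(x,q(x))$, $x\in U'$.
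\end{prop}

\begin{proof}
Let $\mathcal I$ be the ideal of polynomials vanishing on $u(U')$. The field $\ip\xi v^{N+1}\hat W_{\xi,\eta}$ is polynomial. By Lemma \ref{tan} and the density of generic points, $\ip\xi v^{N+2}\hat W_{\xi,\eta}$ preserves $\mathcal I$.

Fix $x\in U'$, and put $z=u(x)=(p_0,G)$ and $c=G(0)$. The ideal generated by $\mathcal I$ in the local ring at $z$ is preserved by the prolongations of the generators of $\w$, hence by those of all its elements. So all iterated derivatives of $P$ along these fields vanish at $z$. It suffices to show that their values span $T_zJ_c$, for then $P|_{J_c}$ has zero Taylor series.

By Lemma \ref{Lie}, $\w_0=T$, so all displacements of $p_0$ occur. A field with leading term $W_j\in\w_j$, $j\ge1$, fixes $p_0$. By \eqref{prol} it changes $G$ by $-dG(W_j)$ plus terms of higher degree, where $dG:T\to\C^r$ is the differential at $w=0$. This differential is surjective. It remains to check that $dG(\w_j)=S^jT^*\ot\C^r$.

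In type I this is clear. In the other types $\ker dG\ne0$ by \eqref{r}. For every $\lambda$ not vanishing on this kernel we have $dG(\ker\lambda)=\C^r$, so $dG(\w_j)\supset\lambda^j\ot\C^r$. The powers of such $\lambda$ span $S^jT^*$.
\end{proof}

\section{Transcendence of the integrals}\label{S4}

By an \emph{algebraic PDE} for a map $\phi(p)$ we mean an equation $P(p,j^s_p\phi)=0$, where $P$ is a non-zero polynomial with complex coefficients and $s\ge0$. The existence of such an equation is not affected by algebraic changes of the variables $p$. In particular, for $F(x,\cdot)$ it does not depend on the coframe or the chart.

\begin{lem}\label{hyp}
If the Taylor coefficients of positive degree of a smooth map $\phi$ at $p_0$ are algebraically independent over $\Q$, then $\phi$ satisfies no algebraic PDE near $p_0$.
\end{lem}

\begin{proof}
Suppose that $P(p,j^s_p\phi)=0$. The coefficients of $P$, together with $p_0$ and $\phi(p_0)$, generate a finitely generated field $\Bbbk$. So for some $k$ the Taylor coefficients of $\phi$ of degree $>k$ are algebraically independent over the field generated by $\Bbbk$ and those of degree $\le k$. The equation is a family of polynomial identities over this field, so it persists when the coefficients of degree $>k$ are replaced arbitrarily. Thus every polynomial map with the same $k$-jet at $p_0$ is a solution. Such maps have arbitrary $s$-jets at any other point, whence $P=0$.
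\end{proof}

We can now prove the main result.

\begin{theorem}\label{main}
Let $g$ be a generic metric of type {\rm I}, {\rm II} or {\rm III}. Let $F^1,\dots,F^r$ be smooth integrals of its geodesics, or of its null geodesics, on an open set $\mathcal O\subset U\times\Sigma$. Assume that $\p_pF$ has rank $r$ on $\mathcal O$ and that $r$ satisfies \eqref{r}.

Then at a residual set of points of $\mathcal O$ the numbers $p_j$ and $\p_p^\alpha F^i(x,p)$, taken for all $i,j,\alpha$, are algebraically independent over $\Q$. For a residual set of points $x$, the map $F(x,\cdot)$ satisfies no algebraic PDE on any non-empty open subset of its domain.
\end{theorem}

In the first claim $p$ refers to a coframe with dense generic points.

\begin{proof}
Suppose that a polynomial $P$ over $\Q$ vanishes at $j^N_pF(x,\cdot)$ for all $(x,p)$ in a non-empty open set $\mathcal O'$. If $\Sigma=P(V)$, remove the null directions from $\mathcal O'$. A geodesic field passes through every point of $\mathcal O'$, so by Proposition \ref{rel} the polynomial $P$ vanishes on $J_c$ for all $c\in F(\mathcal O')$. This set is open in $\R^r$, hence $P=0$.

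Thus each non-zero $P$ vanishes on a closed nowhere dense subset of $\mathcal O$. There are countably many such $P$, which proves the first claim. By the Kuratowski--Ulam theorem, for a residual set of $x$ the points of algebraic independence are dense in the fiber of $\mathcal O$ over $x$. Now apply Lemma \ref{hyp}.
\end{proof}

An analytic function of $v$ is \emph{differentially algebraic} if its derivatives of all orders generate a field of finite transcendence degree over $\C$. Rational, algebraic, elementary, Liouvillian and holonomic functions have this property.

\begin{cor}\label{Kil}
Let $g$ be generic of any of the three types. Let $\Phi(x,v)$ be a smooth integral of the geodesic flow on an open set of non-zero tangent vectors, differentially algebraic in $v$ for every $x$. Then $\Phi$ is locally a function of $g(v,v)$. In particular, every local Killing tensor is a constant multiple of a symmetric power of $g$.
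\end{cor}

\begin{proof}
On a level $g(v,v)=\mathrm{const}\ne0$ the vector $v$ is an algebraic function of $p$, and $\Phi$ becomes an integral $F(x,p)$. The $p$-derivatives of $F$ are polynomials in the $v$-derivatives of $\Phi$, with coefficients algebraic in $p$. So they are algebraically dependent for every $x$. By Theorem \ref{main} with $r=1$ we get $\p_pF\equiv0$, and $F$ is locally constant. Thus $d\Phi\wedge d\,g(v,v)$ vanishes on a dense set, hence everywhere.
\end{proof}

The same method applies to invariant relations that hold on a single level, such as the zero sets of relative Killing tensors \cite{K2}.

\begin{cor}
Let $g$ be generic. Let $\mathcal C\subset U\times\Sigma$ be a submanifold tangent to $X$, which submerses onto $U$ with fibers of dimension $e$, $0<e<m$. If $\Sigma=P(V)$, assume that it consists of non-null directions. Then some fiber of $\mathcal C$ lies in no proper algebraic subset of $\Sigma$.
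\end{cor}

\begin{proof}
Take a hypersurface of $U$ transversal to a direction from $\mathcal C$. Over it choose local defining functions of $\mathcal C$ and a section of $\mathcal C$, and extend them by the flow. We get integrals $F$ with $\mathcal C=\{F=0\}$ locally and $r=m-e$, and a geodesic field $q$ in $\mathcal C$. By Proposition \ref{rel} with $c=0$ and Baire's theorem, at some $x$ the Taylor coefficients of positive degree of $F(x,\cdot)$ at $q(x)$ are algebraically independent.

Write the fiber over $x$ as a graph $p''=\psi(p')$. The Taylor coefficients of $\psi$ of degrees $1,\dots,N$ are given by a rational map, over $\Q$, of those of $F$. This map is dominant, as the choice $F=p''-\psi(p')$ shows. So they are algebraically independent too, and Lemma \ref{hyp} applies to $\psi$.
\end{proof}

\begin{rk}
{\rm Explicit examples of type I are easy to give. Assign distinct primes $\nu(i,j,\alpha)$ to the indices $i\le j$ and multi-indices $\alpha$, and put
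$$
g_{ij}=\delta_{ij}+\frac1n\sum_\alpha e^{-\sqrt{\nu(i,j,\alpha)}}\,x^\alpha .
$$
By the Lindemann--Weierstrass theorem the Taylor coefficients at the origin are algebraically independent. By analyticity the same holds on a dense set of nearby points. So this metric is generic near the origin, as in the proof of Proposition \ref{ab}(a).}
\end{rk}

\section{Conclusion}\label{S5}

We have shown that the local integrals of a generic metric, which always exist, are never given in closed form in the velocities. Neither the Einstein equations nor a reduction of holonomy changes this. Exceptional points $x$ in Theorem \ref{main} are unavoidable, because an integral can be prescribed arbitrarily over a transversal hypersurface.

In type I the range of $r$ is the largest possible. In types II and III our method does not reach $r=m$. For an isotropic plane the field $\varphi\,\beta v$ is divergence free, so all the $W_{\xi,\eta}$ preserve the volume of the unit sphere. We do not know whether the theorem holds in this remaining case.

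Our results are local. They say nothing about Einstein metrics on closed manifolds, where the moduli spaces are finite-dimensional and Proposition \ref{ab}(b) gives no information. The proof also gives no bound on the order of the jet of an Einstein metric that suffices to exclude Killing tensors of a given rank. Finding this order is an open problem.

\end{document}
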